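\documentclass[11pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bZ{\mathbb Z}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Ker{\mathrm{Ker}}
\newcommand\Alt{\mathrm{Alt}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\Sp{\mathrm{Sp}}

\begin{document}
\title[The Norm Principle For Doubly Transitive Extensions]{On The Hasse Norm Principle For Doubly Transitive Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the obstruction to the Hasse norm principle for all extensions of global fields whose Galois group is doubly transitive. In particular, we find exactly which doubly transitive groups allow the principle to fail.
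\end{abstract}

\maketitle

\section{Introduction}
Fix a global field $K$ and a separable extension $L/K$ of degree $n\geq 2$. Write $J_L$ for the idele group of $L$. The \textit{Hasse norm principle} holds for $L/K$ when the finite group
\[\Sha(L/K):=\frac{K^\times\cap N_{L/K}(J_L)}{N_{L/K}(L^\times)}\]
is trivial. The Galois group $G$ of the normal closure of $L/K$ permutes the set $\Omega$ of $K$-embeddings of $L$ into that closure. For each place $v$ of $K$ we choose a decomposition group $G^v\leq G$.

For Galois extensions, $\Sha(L/K)$ was computed by Tate (cf. \cite[\S6.3]{PlR}). At the other extreme are the extensions for which $G$ is doubly transitive on $\Omega$, and these have been treated one family at a time. The norm principle holds when $n$ is prime (Bartels \cite{Ba}), when $G=S_n$ (Voskresenski\u{\i} and Kunyavski\u{\i}, cf. \cite{Vo}), and when $G=A_n$ with $n\geq5$ (Macedo \cite{Ma}). It can fail for $A_4$ in degree $4$ and for $A_5$ in degree $6$ (cf. \cite{DP}). Using a computer, Hoshi, Kanai and Yamasaki \cite{HKY} handled the degrees $n\leq 16$ and the five Mathieu groups.

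In this paper we settle the problem for all doubly transitive groups. Let $U\subset\bC^\times$ be the unit circle. We call $f\colon\Omega^3\to U$ a \textit{cocycle} if
\begin{equation}\label{cocycle}
f(y,z,w)f(x,y,w)=f(x,z,w)f(x,y,z)
\end{equation}
for all $x,y,z,w\in\Omega$. Every $b\colon\Omega^2\to U$ gives a cocycle $db(x,y,z)=b(x,y)b(y,z)b(x,z)^{-1}$. For $D\leq G$ we set
\[\Sigma(D):=\frac{\{D\text{-invariant cocycles}\}}{\{db : b\text{ is }D\text{-invariant}\}}.\]
It turns out that $\Sigma(G)$ controls the norm principle. When $G$ is doubly transitive, each of its elements gives a monomial representation with just two irreducible constituents, and this is restrictive enough to determine $\Sigma(G)$.

Recall that a doubly transitive group is either almost simple or \textit{affine}. In the second case $\Omega$ is an $\bF_p$-vector space $V$ and $G=V\rtimes G_0$ with $G_0\leq\mathrm{GL}(V)$.

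\begin{theorem}\label{main}
Suppose that $G$ is doubly transitive on $\Omega$. Then $\Sha(L/K)$ is dual to the kernel of $\Sigma(G)\to\prod_v\Sigma(G^v)$, and $\Sigma(G)$ is as follows.
\begin{enumerate}
\item[(a)] If $G=V\rtimes G_0$ is affine, then
\[\Sigma(G)\simeq\Hom(V\wedge V,U)^{G_0},\]
with two exceptions: $\Sigma(S_4)=0$ and $\Sigma(\bF_2^6\rtimes G_2(2)')\simeq\bZ/4$.
\item[(b)] If $G$ is almost simple, then $\Sigma(G)=0$ unless $G$ appears in the table below.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
G & n & \Sigma(G)\\ \hline
\PSL_2(q)\leq G\leq \mathrm{P\Sigma L}_2(q),\ q\geq5\text{ odd} & q+1 & \bZ/2\\
\PSU_3(q)\leq G\leq \mathrm{P\Gamma U}_3(q),\ q\geq3 & q^3+1 & \bZ/\gcd(q+1,r-1)\\
{}^2G_2(q)\leq G\leq \mathrm{Aut}({}^2G_2(q)),\ q\geq 3 & q^3+1 & \bZ/2\\
\Sp_{2m}(2),\ m\geq3 & 2^{2m-1}\pm2^{m-1} & \bZ/2\\
HS & 176 & \bZ/2\\
Co_3 & 276 & \bZ/2
\end{array}\]
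In the second row, $\bF_r$ is the subfield of $\bF_{q^2}$ fixed by the image of $G$ in $\mathrm{Aut}(\bF_{q^2})$.
\end{enumerate}
Every doubly transitive group $G$ belongs to some extension of number fields with $\Sha(L/K)\simeq\Sigma(G)$. In particular, the norm principle holds for all extensions with group $G$ if and only if $\Sigma(G)=0$.
\end{theorem}

The proof uses the classification of doubly transitive groups, and hence that of the finite simple groups. The classification is not needed to show that the norm principle holds whenever $G$ is triply transitive.

The relation between $\Sigma(G)$ and $\Sha(L/K)$ is established in \S2. We compute $\Sigma(G)$ for affine groups in \S3 and for almost simple groups in \S4, and deduce Theorem \ref{main} in \S5. The examples in \S6 include explicit forms of the conditions on the decomposition groups.

\vskip 3mm
\noindent\textbf{Remark.} Lemma \ref{mono} below is a dual form of Drakokhrust's formula \cite{Dr} (see also \cite{MN}). Symmetric cocycles with values $\pm1$ are essentially two-graphs, whose cohomology was studied by Cameron \cite{Ca1}, and Lemma \ref{cyclic} is an analogue of the theorem of Mallows and Sloane \cite{MS} on their automorphisms. The groups with $\Sigma(G)\neq0$ also occur in the classification of doubly transitive two-graphs by Taylor \cite{Ta}, and of doubly transitive sets of equiangular lines by Zhu \cite{Zh}, Iverson and Mixon \cite{IM}, and Dempwolff and Kantor \cite{DK}. The use of two-constituent monomial representations comes from that subject, where it goes back to D.~G.~Higman, and our case analysis runs parallel to theirs.

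\section{Invariant Cocycles}
Let $T$ be the norm one torus of $L/K$. Its character module is $\hat T=\bZ^\Omega/\bZ$. By theorems of Ono and Tate (cf. \cite[\S6.3]{PlR}), $\Sha(L/K)$ is dual to
\begin{equation}\label{tate}
\Ker\Big(H^2(G,\hat T)\to\prod_v H^2(G^v,\hat T)\Big).
\end{equation}
Put $M=U^\Omega/U\simeq(\hat T\otimes\mathbb R)/\hat T$. Then $H^2(D,\hat T)=H^1(D,M)$ for every $D\leq G$.

Let $C$ be the module of all functions $\Omega^2\to U$, and let $Z$ be the module of cocycles. The sequence
\[1\to M\to C\stackrel{d}{\to}Z\to1\]
is exact, where $a\in U^\Omega$ is sent to $(x,y)\mapsto a(y)/a(x)$. Indeed, fix $x_0\in\Omega$. A cocycle $f$ equals $db$ for $b=f(x_0,\cdot,\cdot)$, and if $db=1$ then $b$ comes from $a=b(x_0,\cdot)$. Taking cohomology, we obtain
\begin{equation}\label{sigma}
\Sigma(D)=\Ker\big(H^1(D,M)\to H^1(D,C)\big),
\end{equation}
compatibly with restriction. Explicitly, $db$ is $D$-invariant exactly when each $g\in D$ satisfies
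\begin{equation}\label{ag}
b(gx,gy)=b(x,y)\,a_g(y)/a_g(x)
\end{equation}
for some $a_g\in U^\Omega$, and the functions $a_g$ represent the class of $db$ in $H^1(D,M)$.

\begin{lemma}\label{cyclic}
If $D$ is cyclic or has a fixed point, then $\Sigma(D)=0$.
\end{lemma}
\begin{proof}
Let $f=db$ be $D$-invariant. If $D$ fixes $x_0$, then $f(x_0,\cdot,\cdot)$ is an invariant choice of $b$.

Now let $D=\langle g\rangle$ and $a=a_g$. Let $\ell_x$ be the length of the orbit of $x$, and let $\psi_x\colon\ell_x\bZ\to U$ be the character that sends $\ell_x$ to the product of the values of $a$ on this orbit. Iterating (\ref{ag}) $\mathrm{lcm}(\ell_x,\ell_y)$ times shows that $\psi_x$ and $\psi_y$ agree on $\ell_x\bZ\cap\ell_y\bZ$. The lattice of subgroups of $\bZ$ is distributive, so the $\psi_x$ can be glued one at a time to a character of $\sum_x\ell_x\bZ$. Extend it to a character $\psi$ of $\bZ$.

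After dividing $a$ by the constant $\psi(1)$, its product over each orbit is $1$. Hence $a(x)=e(gx)/e(x)$ for some $e\in U^\Omega$. The function $b'(x,y)=b(x,y)e(x)/e(y)$ is then $g$-invariant, and $db'=f$.
\end{proof}

\begin{proposition}\label{dual}
$\Sigma(G)$ consists of the classes in $H^2(G,\hat T)$ that vanish on all cyclic subgroups, and it is killed by $n$. The group $\Sha(L/K)$ is dual to the kernel of $\Sigma(G)\to\prod_v\Sigma(G^v)$.
\end{proposition}
\begin{proof}
Elements of $\Sigma(G)$ vanish on cyclic subgroups by Lemma \ref{cyclic}. By Shapiro's lemma, $H^1(G,C)$ is the sum of the groups $\Hom(G_{xy},U)$, where $(x,y)$ runs over representatives of the orbits on $\Omega^2$. A class in $H^1(G,C)$ that vanishes on all cyclic subgroups is therefore zero. In view of (\ref{sigma}), this gives the reverse inclusion.

Since $\Sigma(G_x)=0$ and $[G:G_x]=n$, restriction and corestriction show that $n\Sigma(G)=0$. Finally, by Chebotarev's theorem every cyclic subgroup is conjugate to some $G^v$, so the group (\ref{tate}) lies in $\Sigma(G)$.
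\end{proof}

A class $c\in H^1(G,M)$ is an $M$-conjugacy class of complements to $M$ in $M\rtimes G=(U^\Omega\rtimes G)/U$. Equivalently, it is a group $\tilde G$ of unitary monomial matrices on $\bC^\Omega$, taken up to diagonal conjugation, which contains the scalars $U$ and has $\tilde G/U=G$. The stabilizer $\tilde G_x$ acts on the coordinate line of $x$ by a character $\chi_x$, and $\bC^\Omega$ is induced from $\chi_x$. Conversely, a central extension $\tilde G$ of $G$ by $U$, together with a character of $\tilde G_x$ that is the identity on $U$, defines a class by induction.

\begin{lemma}\label{mono}
The class $c$ lies in $\Sigma(G)$ iff $\chi_x=\chi_y$ on $\tilde G_{xy}$ for all $x,y$. It vanishes on a subgroup $D$ iff some character of the preimage $\tilde D$ agrees with $\chi_x$ on $\tilde D_x$ for all $x$.
\end{lemma}
\begin{proof}
The image of $c$ in $H^1(G,C)$ has components $\chi_y/\chi_x$, which gives the first claim. The class vanishes on $D$ iff $\tilde D$ is diagonally conjugate to the product of $U$ with the permutation matrices of $D$. In that case projection to $U$ is a character as described. Conversely, the kernel of such a character is a copy of $D$ whose point stabilizers act trivially on their coordinate lines, so it permutes a rescaled coordinate basis.
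\end{proof}

For the rest of this section, and in \S\S3--5, $G$ is doubly transitive.

\begin{lemma}\label{two}
Let $c\in\Sigma(G)$.
\begin{enumerate}
\item[(a)] The $\tilde G$-module $\bC^\Omega$ is a sum of two non-isomorphic irreducible modules, and $c=0$ iff one of them has dimension $1$.
\item[(b)] If $S\leq G$ is doubly transitive, then $\Sigma(G)\to\Sigma(S)$ is injective.
\item[(c)] Let $n\geq3$ and let $f$ represent $c$. Then $c=0$ iff $f$ is constant on triples of distinct points. In particular, $\Sigma(G)=0$ if $G$ is triply transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
By Mackey's formula and Lemma \ref{mono}, the endomorphism algebra of $\bC^\Omega$ has dimension $2$. By Frobenius reciprocity there is a one-dimensional constituent iff $\chi_x$ extends to $\tilde G$, that is, iff $c=0$. This proves (a). Applying (a) to $S$ shows that both constituents remain irreducible for $\tilde S$, and (b) follows.

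An invariant function $b$ takes one value on the diagonal and one value off it, and $db$ takes the second value on every triple of distinct points. Conversely, suppose that $f$ is constant on such triples. Dividing by a suitable $db$, we may assume that this constant is $1$ and that $f(x,x,x)=1$. For distinct $x,y,w$, apply (\ref{cocycle}) to $(x,x,x,w)$, $(x,y,y,y)$ and $(x,y,x,w)$. We find in turn that $f(x,x,w)$, $f(x,y,y)$ and $f(x,y,x)$ equal $1$. So $f=1$.
\end{proof}

\section{The Affine Case}
Let $G=V\rtimes G_0$ and $n=|V|=p^d\geq3$. Then $G_0$ is transitive on $V\setminus\{0\}$. By Hering's theorem (cf. \cite[Appendix 1]{Li}), one of the following holds.
\begin{enumerate}
\item[(i)] $G_0\leq\Gamma\mathrm L_1(n)$.
\item[(ii)] $G_0\trianglerighteq\SL_a(q)$, where $a\geq3$ and $n=q^a$.
\item[(iii)] $G_0\trianglerighteq\Sp_{2a}(q)$, where $a\geq1$ and $n=q^{2a}>4$.
\item[(iv)] $G_0\trianglerighteq G_2(q)'$, where $q$ is even and $n=q^6$.
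\item[(v)] $G_0$ is $A_6=\Sp_4(2)'$ or $A_7$, and $n=16$.
\item[(vi)] $p$ is odd and $G_0$ has a normal subgroup $Q_8$, $2^{1+4}$, $\SL_2(5)$ or $\SL_2(13)$.
\end{enumerate}
Put $V^\vee=\Hom(V,U)$ and $\Alt(V)=\Hom(V\wedge V,U)$. We need the following known values of first cohomology (cf. \cite{JP}, \cite[\S7.3]{Ca2}):
\begin{equation}\label{h1a}
H^1(\SL_a(q),V^\vee)=0\quad\text{if }a\geq3\text{ and }(a,q)\neq(3,2),
\end{equation}
and, for $q$ even and $n>4$,
\begin{equation}\label{h1b}
|H^1(X,V^\vee)|=q\quad\text{if }X\text{ is }\Sp_{2a}(q),\ G_2(q)',\text{ or }A_6\text{ with }q=2.
\end{equation}

The substitution $F(v,w)=f(0,v,v+w)$ identifies $\Sigma(G)$ with the group of $G_0$-invariant $2$-cocycles $F\colon V\times V\to U$, modulo coboundaries of $G_0$-invariant functions on $V$. Hence there is a homomorphism
\[\beta\colon\Sigma(G)\to\Alt(V)^{G_0},\qquad\beta(F)(v,w)=F(v,w)/F(w,v).\]
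We study its kernel first and its image afterwards. When $p=2$, every $B\in\Alt(V)^{G_0}$ is itself a symmetric invariant $2$-cocycle, and we write $\varphi(B)\in\Ker(\beta)$ for its class.

\begin{lemma}\label{kernel}
If $p$ is odd or $n=4$, then $\beta$ is injective. If $p=2$ and $n\geq8$, then $\varphi\colon\Alt(V)^{G_0}\to\Ker(\beta)$ is an isomorphism.
\end{lemma}
\begin{proof}
Since $U$ is divisible, a symmetric $2$-cocycle $F$ is the coboundary of some $a\colon V\to U$. If $F$ is invariant, then $h\mapsto{}^ha/a$ is a $1$-cocycle $G_0\to V^\vee$. It is a coboundary iff $a$ becomes invariant after multiplication by a character. Thus $\Ker(\beta)$ embeds in $H^1(G_0,V^\vee)$.

The module $V^\vee$ is faithful and irreducible, so a normal subgroup $X\neq1$ of $G_0$ has no nonzero fixed vectors in it. By inflation and restriction,
\begin{equation}\label{embed}
\Ker(\beta)\hookrightarrow H^1(X,V^\vee)^{G_0}.
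\end{equation}
In cases (i) and (vi), and in case (iii) with $p$ odd, we can take $X$ of order prime to $p$, so $\Ker(\beta)=0$. The same conclusion holds in case (ii) by (\ref{h1a}), unless $G_0=\SL_3(2)$. If $G_0$ is $\SL_3(2)$ or $A_7$, then $G$ is triply transitive and $\Sigma(G)=0$. This proves the first claim.

Let $p=2$ and $n\geq8$. A nontrivial alternating form takes both values on pairs of distinct nonzero vectors, so $\varphi$ is injective by Lemma \ref{two}(c). Surjectivity remains to be checked only when $G_0$ has a normal subgroup $X$ as in (\ref{h1b}). Such an $X$ is transitive on $V\setminus\{0\}$, so what we have proved applies to $V\rtimes X$ and gives a $G_0$-equivariant injection
\[\Alt(V)^X\to H^1(X,V^\vee).\]
The source contains the $q$ forms $(-1)^{\mathrm{Tr}(\lambda\langle v,w\rangle)}$ with $\lambda\in\bF_q$, where $\langle\,,\rangle$ is the symplectic $\bF_q$-form preserved by $X$. By (\ref{h1b}) the injection is bijective. Now take $G_0$-invariants and use (\ref{embed}).
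\end{proof}

\begin{lemma}\label{image}
Let $p=2$ and $n\geq8$. If $\beta\neq0$, then $n=64$ and $G_0=G_2(2)'$.
\end{lemma}
\begin{proof}
Suppose that $B=\beta(F)$ is nontrivial. Its radical is $G_0$-invariant, so $B$ is nondegenerate and $n=N^2$ with $N=2^m\geq4$. The twisted group algebra
\[A=\bigoplus_{v\in V}\bC s_v,\qquad s_vs_w=F(v,w)s_{v+w},\]
is therefore $\mathrm{End}(W)$ for a space $W$ of dimension $N$. Since $F(v,v)$ is constant for $v\neq0$, we can change $F$ within its class so that $s_0=1$ and $s_v^2=1$ for all $v$.

The group $G_0$ acts on $A$ by the automorphisms $s_v\mapsto s_{hv}$, hence projectively on $W$. The fixed algebra is spanned by $1$ and $s=\sum_{v\neq0}s_v$. It follows that $W=W_1\oplus W_2$ with $W_1,W_2$ irreducible, and that they remain irreducible for every subgroup of $G_0$ that is transitive on $V\setminus\{0\}$. Let $t=\dim W_1\leq N/2$, and let $\lambda_i$ be the scalar by which $s$ acts on $W_i$.

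We have $s^2=\alpha s+(n-1)$, where
\[\alpha=\sum_{v\neq0,w}F(v,v+w)\]
for any fixed $w\neq0$. The terms of $v$ and $v+w$ cancel if $B(v,w)=-1$. Otherwise $s_v$ and $s_{v+w}$ are commuting involutions, and the two terms add up to $\pm2$. The number of pairs of the second kind is $n/4-1$, which is odd. So $\alpha$ is a nonzero integer.

Each $s_v$ with $v\neq0$ anticommutes with some $s_w$ and so has trace $0$. Therefore
\[\lambda_1+\lambda_2=\alpha,\qquad\lambda_1\lambda_2=1-N^2,\qquad t\lambda_1+(N-t)\lambda_2=0.\]
These equations force $t<N/2$ and show that the $\lambda_i$ are rational, hence integers. Write $t/(N-t)=u/u'$ in lowest terms. Then $|\lambda_1|=ku'$ and $|\lambda_2|=ku$ for an integer $k$, and
\begin{equation}\label{arith}
k^2uu'=N^2-1,\qquad u+u'\text{ divides }N.
\end{equation}
As $uu'\leq N^2/4$, we have $k>1$. This excludes $N=4$. For $N=64$ we would get $k=3$ and $uu'=455$, so $u+u'\in\{48,72,96,456\}$, which contradicts (\ref{arith}). For $N=8$ we get $k=3$ and $t=1$. Conversely, $t=1$ gives $k^2=2^m+1$ and so $N=8$.

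We now go through Hering's list. In case (i), $G_0$ has a cyclic normal subgroup of index at most $2m$, so $N/2<\dim W_2\leq2m$. This forces $N=8$, and then $\dim W_2=7>2m$, a contradiction. In case (ii), the stabilizer of $v\neq0$ is transitive on $V\setminus\bF_qv$. So $B(v,\cdot)$ is constant there, which is impossible. Case (v) has $N=4$.

In case (iii), $G_0$ contains the transitive subgroup $\SL_2(N)$. In case (iv), $N=q^3$ with $q\neq4$. By \cite{LS}, a nontrivial irreducible projective representation has degree at least $N-1$ for $\SL_2(N)$ with $N\geq8$, and at least $q(q^2-1)$ for $G_2(q)$ with $q\geq8$. If $N>8$, this contradicts $1<t<N/2$.

Thus $N=8$ and $t=1$. Rescaling the operators so that they fix $W_1$ pointwise, we make $W$ a linear representation of $G_0$. If $h\in G_0$ is an involution, its number of fixed vectors in $V$ is its trace on $A$, which is the square of the integer $\mathrm{tr}(h|W)$. But the involutions of $\SL_2(8)$ and the short root elements of $G_2(2)$ fix exactly $8$ vectors. So $G_0$ contains neither of these groups. Since $G_2(2)$ is the normalizer of $G_2(2)'$ in $\mathrm{GL}_6(2)$, only $G_0=G_2(2)'$ is left.
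\end{proof}

\begin{proposition}\label{affine}
For affine $G$, the group $\Sigma(G)$ is as stated in Theorem \ref{main}(a).
\end{proposition}
\begin{proof}
For $n=2$ both sides vanish. If $p$ is odd and $B\in\Alt(V)^{G_0}$, then $B^{(p+1)/2}$ is an invariant $2$-cocycle with image $B$. So $\beta$ is an isomorphism by Lemma \ref{kernel}.

Let $n=4$. The group $S_4$ is triply transitive. For $A_4$, choose a $2$-cocycle on $V$ with nontrivial commutator form. The product of its three $G_0$-conjugates is invariant and has the same commutator form, so $\beta$ is again an isomorphism.

If $p=2$ and $n\geq8$, Lemmas \ref{kernel} and \ref{image} give the result except when $G_0=G_2(2)'\simeq\PSU_3(3)$. In that case $|\Alt(V)^{G_0}|=2$, so $|\Sigma(G)|\leq4$.

To find an element of order $4$, we use Hoggar's $64$ equiangular lines in $\bC^8$ (cf. \cite{Zh}). They are pairwise non-orthogonal, and they form the orbit of a line $\bC e$ under an irreducible projective unitary representation $v\mapsto s_v$ of $V$. Their projective unitary symmetry group is $V\rtimes\PSU_3(3)$, acting doubly transitively. Scale each unitary operator $s_v$ so that $\langle s_ve,e\rangle>0$. The stabilizer of $\bC e$ then permutes the $s_v$ by conjugation, so the factor set $F$ of the $s_v$ is $G_0$-invariant. By irreducibility, $B=\beta(F)$ is nontrivial.

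As before, change $F$ within its class so that $s_v^2=1$. Then $F(v,w)^2=(s_vs_w)^2=B(v,w)$. Twice the class of $F$ is therefore $\varphi(B)\neq0$.
\end{proof}

\section{The Almost Simple Case}
Let $G$ be almost simple with socle $S$. The possibilities are as follows (cf. \cite[\S7.4]{Ca2}).
\begin{enumerate}
\item[(I)] $S$ is $A_n$ or a Mathieu group, acting triply transitively.
\item[(II)] $S=\PSL_d(q)$, with $n=(q^d-1)/(q-1)$ and $d\geq2$.
\item[(III)] $S=\PSU_3(q)$ or ${}^2G_2(q)$, with $n=q^3+1$; or $S=\mathrm{Sz}(q)$, with $n=q^2+1$.
\item[(IV)] $G=S=\Sp_{2m}(2)$, with $m\geq3$ and $n=2^{2m-1}\pm2^{m-1}$.
\item[(V)] $G=S$ is $\PSL_2(11)$, $A_7$, $HS$ or $Co_3$, with $n=11$, $15$, $176$ or $276$ respectively.
\item[(VI)] $G={}^2G_2(3)$ and $S=\PSL_2(8)$, with $n=28$.
\end{enumerate}
Outside (VI) the socle is doubly transitive, so $\Sigma(G)$ embeds in $\Sigma(S)^G$ by Lemma \ref{two}(b). We take Schur multipliers, point stabilizers and character degrees from \cite{Atlas}. Let $\hat S$ be the universal central extension of $S$, and fix $x\in\Omega$.

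\begin{lemma}\label{perfect}
Induction gives an isomorphism $\Hom(\hat S_x,U)\simeq H^1(S,M)$. Under it, $\Sigma(S)$ consists of the characters $\chi_x$ whose conjugates $\chi_y$ satisfy $\chi_x=\chi_y$ on $\hat S_{xy}$ for all $y$. These characters have order dividing $n$.
\end{lemma}
\begin{proof}
We have $H^1(\hat S,U)=H^2(\hat S,U)=0$. Hence
\[\Hom(\hat S_x,U)=H^1(\hat S,U^\Omega)\simeq H^1(\hat S,M).\]
The center of $\hat S$ acts by scalars in each induced representation, so the injective inflation map $H^1(S,M)\to H^1(\hat S,M)$ is onto. The remaining claims follow from Lemma \ref{mono} and Proposition \ref{dual}.
\end{proof}

\begin{lemma}\label{lie}
In cases {\rm(II)} and {\rm(III)}, $\Sigma(S)$ is $\bZ/2$ for $\PSL_2(q)$ with $q$ odd and for ${}^2G_2(q)$. It is $\bZ/(q+1)$ for $\PSU_3(q)$, and it is zero otherwise.
\end{lemma}
\begin{proof}
Let $p$ be the defining characteristic. As $n\equiv1\pmod p$, the characters in Lemma \ref{perfect} are trivial on $p$-elements. The exceptional parts of the Schur multipliers are $p$-groups, so we may replace $\hat S$ by $\SL_d(q)$, $\mathrm{SU}_3(q)$, ${}^2G_2(q)$ or $\mathrm{Sz}(q)$.

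For $\SL_d(q)$ with $d\geq3$, we may take $\Omega$ to be the set of projective points. The stabilizer of a vector is generated by $p$-elements. So $\chi_x(g)=\theta(\lambda_x)$, where $\lambda_x$ is the eigenvalue of $g$ on $x$ and $\theta$ is a character of $\bF_q^\times$. On $\hat S_{xy}$ the eigenvalues $\lambda_x$ and $\lambda_y$ are arbitrary, so $\theta=1$.

The other groups have rank one. For $y\neq x$, the group $\hat S_x$ is the semidirect product of a normal $p$-group and the cyclic torus $\hat S_{xy}$. Thus $\Sigma(S)$ is the group of characters $\theta$ of this torus that are fixed by an element interchanging $x$ and $y$. For $\SL_2(q)$, ${}^2G_2(q)$ and $\mathrm{Sz}(q)$, the torus is $\bF_q^\times$ and that element inverts it, so the condition is $\theta^2=1$. For $\mathrm{SU}_3(q)$, the eigenvalue on $x$ identifies the torus with $\bF_{q^2}^\times$ and the element acts by $\lambda\mapsto\lambda^{-q}$. The condition is then $\theta^{q+1}=1$.
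\end{proof}

\begin{proposition}\label{simple}
For almost simple $G$, the group $\Sigma(G)$ is as stated in Theorem \ref{main}(b).
\end{proposition}
\begin{proof}
Case (I) follows from Lemma \ref{two}(c). In cases (II) and (III), we have to decide which of the classes found in Lemma \ref{lie} extend to $G$.

For $q$ odd, $\PSL_2(q)$ has two orbits on ordered triples of distinct points, and $\mathrm{P\Sigma L}_2(q)$ is the subgroup of $\mathrm{P\Gamma L}_2(q)$ that preserves both. If $G\leq\mathrm{P\Sigma L}_2(q)$, then $G$ and $S$ have the same orbits on $\Omega^3$, so $\Sigma(G)=\Sigma(S)$. Otherwise $G$ is triply transitive.

For $S={}^2G_2(q)$, the index $[G:S]$ is odd. Take a cocycle representing the nonzero element of $\Sigma(S)$. The product of its conjugates under $G/S$ is $G$-invariant and represents the same element.

Let $S=\PSU_3(q)$, with hermitian form $h$ linear in the first variable. An element of $G$ acts on the characters $\theta$ through its field automorphism, so
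\[\Sigma(S)^G=\{\theta:\theta^{q+1}=\theta^{r-1}=1\}.\]
Given such a $\theta$, choose a vector $e_x$ on each isotropic line $x$. Set $b(x,x)=1$, and $b(x,y)=\theta(h(e_x,e_y))$ for $x\neq y$. Each element of $G$ is induced by a $\sigma$-semilinear map $g$ with $h(gu,gw)=\sigma(h(u,w))$, and $\theta\circ\sigma=\theta$. Writing $ge_x=\lambda_xe_{gx}$, we find
\[b(gx,gy)=b(x,y)\,\theta(\lambda_x^{-1}\lambda_y^{-q})=b(x,y)\,\theta(\lambda_y)/\theta(\lambda_x).\]
By (\ref{ag}), the cocycle $db$ is $G$-invariant, and its restriction to $S$ is the class induced from $\theta$. Hence $\Sigma(G)=\Sigma(S)^G$.

Consider cases (IV) and (V). The part of the Schur multiplier supported at primes dividing $n$ is trivial, except for $\Sp_6(2)$, $HS$ and $A_7$, where it has order $2$, $2$ and $3$. Suppose that a character in $\Sigma(S)$ is nontrivial on this part. By Lemma \ref{two}(a), $n$ is then a sum of two faithful irreducible degrees of $2.\Sp_6(2)$, $2.HS$ or $3.A_7$. The only faithful degree less than $n$ is $8$, $56$ or $6$ respectively, so this cannot happen. Therefore $\Sigma(S)\subset\Hom(S_x,U)$.

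For $\PSL_2(11)$ and $A_7$, the stabilizers $A_5$ and $\PSL_3(2)$ are perfect, so $\Sigma(S)=0$. For $\Sp_{2m}(2)$, $HS$ and $Co_3$, the stabilizers are $\mathrm O^\pm_{2m}(2)$, $\PSU_3(5){:}2$ and $McL{:}2$, so $|\Sigma(S)|\leq2$.

In case (VI), $\Sigma(G)$ is killed by $28$ and $[G:S]=3$, so $\Sigma(G)$ embeds in $H^1(S,M)$. Here $\hat S=S$, and $S_x$ is dihedral of order $18$. By Lemma \ref{perfect}, $|\Sigma(G)|\leq2$ again.

Finally, each of $\Sp_{2m}(2)$, $HS$, $Co_3$ and ${}^2G_2(3)$ preserves a nontrivial two-graph on $\Omega$ \cite{Ta}. That is, there is a graph on $\Omega$ for which the set of $3$-subsets containing an odd number of edges is invariant, nonempty and proper. Let $b$ be $-1$ on the edges and $1$ elsewhere. Then $db$ is invariant, and its class is nonzero by Lemma \ref{two}(c).
\end{proof}

\section{Proof of Theorem 1}
The description of $\Sha(L/K)$ is Proposition \ref{dual}, and parts (a) and (b) are Propositions \ref{affine} and \ref{simple}.

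By a theorem of Fr\"ohlich \cite{Fr}, any finite group $G$ is the Galois group of an extension of number fields $E/K$ that is unramified at all finite places. Let $L$ be the fixed field of $G_x$. Every $G^v$ is cyclic, so $\Sigma(G^v)=0$ by Lemma \ref{cyclic}. Thus $\Sha(L/K)$ is dual, and hence isomorphic, to the finite abelian group $\Sigma(G)$. \hfill$\Box$

\section{Examples and Discussion}
Lemma \ref{mono} turns the condition at each place into a question about extending characters. We work this out in two families. In both we use the fact that a class of $p$-power order vanishes on $G^v$ iff it vanishes on a Sylow $p$-subgroup.

\vskip 2mm
\noindent\textbf{Example 1.} Let $G=V\rtimes G_0$, where $p$ is odd and does not divide $|G_0|$. The Sylow $p$-subgroup $V^v=G^v\cap V$ of $G^v$ acts freely on $\Omega$, so $\Sigma(V^v)=H^2(V^v,U)=\Alt(V^v)$. Dualizing, we obtain
\[\Sha(L/K)\simeq\mathrm{Coker}\Big(\bigoplus_vV^v\wedge V^v\to(V\wedge V)_{G_0}\Big).\]
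This is the $G_0$-coinvariant version of the exterior square form of Tate's theorem for abelian extensions (cf. \cite[\S2]{Po}).

\vskip 2mm
\noindent\textbf{Example 2.} Let $G=\PSL_2(q)$ with $q\geq5$ odd and $n=q+1$. We claim that $\Sha(L/K)\simeq\bZ/2$ unless some $G^v$ contains
\begin{itemize}
\item a Klein four-group, when $q\equiv3\pmod4$;
\item a Sylow $2$-subgroup of $G$, when $q\equiv1\pmod4$.
\end{itemize}
In these two situations the norm principle holds.

The nonzero class comes from the quadratic character $\theta$ of $\bF_q^\times$. Let $D\leq G$ be a noncyclic $2$-group. It is dihedral, and its preimage $\hat D$ in $\SL_2(q)$ is generalized quaternion. If $q\equiv3\pmod4$, then $\chi_x(-1)=-1$. Since $-1$ is a commutator in $\hat D$, the class survives on $D$.

If $q\equiv1\pmod4$, every element $g$ of $D$ has a fixed point $x$, and $\chi_x(g)=-1$ iff the order of $g$ is the full $2$-part of $(q-1)/2$. If $D$ is not a Sylow subgroup, this function is identically $1$. If $D$ is a Sylow subgroup, two generating reflections have the same value while their product has value $-1$, so the function is not a character. The claim follows.

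\vskip 2mm
\noindent\textbf{Example 3.} Let $K$ be a number field. By Proposition \ref{dual} and Voskresenski\u{\i}'s exact sequence (cf. \cite{Vo}, \cite{MN}), the defect $A(T)$ of weak approximation for $T$ satisfies
\[|A(T)|\cdot|\Sha(L/K)|=|\Sigma(G)|.\]
So $T$ has weak approximation whenever $\Sigma(G)=0$. Now let $L$ be the field of definition of one of the $28$ bitangents of a smooth plane quartic over $K$, and suppose that the Galois group of the bitangents is all of $\Sp_6(2)$. Then exactly one of the norm principle for $L/K$ and weak approximation for $T$ fails.

\vskip 2mm
\noindent\textbf{Example 4.} Neither the exponent nor the rank of $\Sha(L/K)$ is bounded on doubly transitive extensions. The simple group $\PSU_3(q)$ gives $\bZ/(q+1)$, and for $q=p^e>2$ the group $\bF_q^2\rtimes\SL_2(q)$ gives $(\bZ/p)^e$.

Proposition \ref{dual} and Lemma \ref{mono} hold for any transitive group, but Lemma \ref{two} depends on double transitivity. We do not determine $\Sigma(G)$ for general primitive groups.

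\end{document}
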